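# From Types to rLTL Monitors: A Simpler Construction through Least Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mascle et al. proved that every formula $\varphi$ of robust Linear Temporal Logic (rLTL) can be turned into a monitor with $2^{2^{O(|\varphi|)}}$ states. Their proof imports a translation into Büchi automata and continues with emptiness tests, subset constructions, and a product. We prove the same theorem, including the doubly-exponential construction time, directly from the semantics. Every finite word induces a map on bit vectors indexed by subformulas, and these maps are the states of our monitor. The outputs come from one observation: the vector of truth values on a periodic word is the lexicographically least fixed point of the map induced by its period. The monitor is the only automaton in the proof.

## 1 Introduction

A runtime monitor reads an execution letter by letter and reports what the letters seen so far imply about a specification. For Linear Temporal Logic (LTL), the monitors of Bauer et al. [3] report whether all, none, or only some of the infinite continuations satisfy the formula. The logic rLTL of Tabuada and Neider [11] grades violations by truth values with four bits, and an rLTL monitor gives such a report for each bit. The main theorem of Mascle et al. [7, Theorem 3] is that rLTL monitors of doubly-exponential size can be constructed.

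Why does this take work? Call the vector of truth values of all subformulas on an infinite word the *type* of the word. It is easy to say how the type changes when a letter is put in front. The difficulty is to determine which vectors are types at all. A monitor construction has to solve some form of this problem, because the verdict on the empty prefix already settles satisfiability.

The usual solution turns the vectors into an automaton. One adds an acceptance condition that forbids postponing an until forever, proves that accepting runs carry the correct truth values, and searches for accepting cycles. The resulting automaton then has to be determinized.

We replace these steps by an order on vectors. List every formula after its subformulas and compare vectors lexicographically. Let $f_u$ be the map that describes putting the word $u$ in front, and let $\mu(f_v)$ be the least fixed point of $f_v$. We show that the types are exactly the vectors

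$$f_u(\mu(f_v)) \qquad \text{with } v \text{ nonempty.}$$

Thus, one finite set of maps supplies the states, the transitions, and the outputs of the monitor. The proof uses no result about automata or satisfiability.

### Related Work

The construction of Mascle et al. [7] starts from the Büchi automata of Tabuada and Neider [11]. It follows that of Bauer et al. [3], which is close to the automata for bad prefixes of Kupferman and Vardi [6]. Since each bit of an rLTL formula is expressible in LTL [1, 11], one can also run four LTL monitors in parallel. That argument is short only because it cites the LTL construction and, with it, the translation into Büchi automata [12]. Bollig's recent lecture notes [4] also obtain monitors from Büchi automata. Formula progression [2] avoids determinization but needs a satisfiability procedure to give exact verdicts; see Winkler et al. [14] for the finite-trace case.

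The closest precursor of our argument is the backward deterministic view of the LTL tableau, made precise by Preugschat and Wilke [8]. Our maps are its transition functions. The type of $v^\omega$ is what they call the *anchor* of $v$: the unique state at which $v$ labels an accepting loop, following Carton and Michel [5]. Their description relies on the acceptance sets and on the correctness of the tableau, whereas ours reads the anchor off the map $f_v$.

Several other ingredients are classical. Using maps as states is the transition monoid construction, and adding an $\omega$-power operation to a finite semigroup is the idea behind Wilke algebras [13]. Cutting a word at two equal types, with the eventualities fulfilled in between, is the argument behind the ultimately periodic models of Sistla and Clarke [10]. Reading until as a least fixed point is standard, and minimizing in order of priority is familiar from stratified logic programs [9]. Our contribution is the lexicographic description of types (Lemmas 2 and 3), which to our knowledge is new, and the resulting proof.

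## 2 Robust Linear Temporal Logic

Fix a finite set $P$ of propositions and let $\Sigma=2^P$. For $\sigma=\sigma(0)\sigma(1)\cdots\in\Sigma^\omega$, we write $\sigma[n,\infty)$ for the suffix starting at position $n$.

LTL formulas are built from propositions with $\neg$, $\vee$, $\mathsf X$ (next), and $\mathsf U$ (until). A word $\sigma$ satisfies $p$ if $p\in\sigma(0)$, and it satisfies $\mathsf X\alpha$ if $\sigma[1,\infty)$ satisfies $\alpha$. It satisfies $\alpha\,\mathsf U\,\beta$ if there is a position $n$, called a *witness*, such that $\sigma[n,\infty)$ satisfies $\beta$ and $\sigma[n',\infty)$ satisfies $\alpha$ for all $n'<n$. We treat $\wedge$, $\to$, and the following operators as abbreviations:

$$\mathsf F\alpha=(\neg\alpha)\,\mathsf U\,\alpha,\qquad \mathsf G\alpha=\neg\mathsf F\neg\alpha,\qquad \alpha\,\mathsf R\,\beta=\neg(\neg\alpha\,\mathsf U\,\neg\beta).$$

Formulas of rLTL are built from propositions with $\neg,\vee,\wedge,\to$ and the robust operators $\dot{\mathsf X},\dot{\mathsf F},\dot{\mathsf G},\dot{\mathsf U},\dot{\mathsf R}$. The size $|\varphi|$ counts distinct subformulas.

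We use the bitwise form of the semantics [7, Definition 1]. It associates with each rLTL formula $\varphi$ four LTL formulas $\varphi^1,\dots,\varphi^4$ by the following table, where $O_1=\mathsf G$, $O_2=\mathsf{FG}$, $O_3=\mathsf{GF}$, and $O_4=\mathsf F$.

| $\varphi$ | $\varphi^i$ |
|---|---|
| $p$ | $p$ |
| $\neg\alpha$ | $\neg\alpha^1$ |
| $\alpha\vee\beta,\quad \alpha\wedge\beta$ | $\alpha^i\vee\beta^i,\quad \alpha^i\wedge\beta^i$ |
| $\alpha\to\beta$ | $\bigwedge_{j=i}^4(\alpha^j\to\beta^j)$ |
| $\dot{\mathsf X}\alpha,\quad \dot{\mathsf F}\alpha,\quad \alpha\,\dot{\mathsf U}\,\beta$ | $\mathsf X\alpha^i,\quad \mathsf F\alpha^i,\quad \alpha^i\,\mathsf U\,\beta^i$ |
| $\dot{\mathsf G}\alpha$ | $O_i\,\alpha^i$ |
| $\alpha\,\dot{\mathsf R}\,\beta$ | $\alpha^1\,\mathsf R\,\beta^1$ if $i=1$, and $O_i\,\beta^i\vee\mathsf F\alpha^i$ if $i\ge2$ |

The truth value $V_r(\sigma,\varphi)$ is the four-bit vector whose $i$-th bit is $1$ if and only if $\sigma$ satisfies $\varphi^i$.

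**Remark 1.** Mascle et al. also define $V_r$ by operations on the chain $0000<0001<0011<0111<1111$. The two definitions agree by induction on formulas. Minimum and maximum on this chain act bitwise, and a value is $1111$ exactly if its first bit is $1$. This leaves two clauses that are more than a change of notation.

- The implication from a value $x$ to a value $y$ is defined as $1111$ if $x\le y$, and as $y$ otherwise. The table clearly agrees if $x\le y$. If $x>y$, let $j$ be the position of the last zero of $y$. Then $x[j]=1$, so the conjunction in the table fails exactly for $i\le j$, which gives $y$.
- For $i\ge2$, bit $i$ of a release is defined by applying $O_i$ to the property "$\beta^i$ holds now or $\alpha^i$ held earlier". If $\alpha^i$ holds somewhere, this property holds at all later positions and the bit is $1$. Otherwise, the property is just $\beta^i$.

## 3 Monitoring Robust LTL

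The *verdict* $V_r^m(u,\varphi)\in\{0,?,1\}^4$ on a finite word $u$ is defined bit by bit [7, Definition 2]:

$$V_r^m(u,\varphi)[i]=\begin{cases} b & \text{if } b\in\{0,1\} \text{ and } V_r(u\sigma,\varphi)[i]=b \text{ for all }\sigma\in\Sigma^\omega,\\ ? & \text{if there is no such } b.\end{cases}$$

A *Moore machine* has a finite set $Q$ of states, an initial state, a transition function $\delta\colon Q\times\Sigma\to Q$, and an output function $\lambda$ on $Q$. Its size is $|Q|$. It is an *rLTL monitor* for $\varphi$ if, for every $u\in\Sigma^*$, the state reached on $u$ has output $V_r^m(u,\varphi)$.

## 4 Direct Construction of rLTL Monitors

Fix an rLTL formula $\varphi$. We take three steps:

1. We define types and the maps by which finite words act on them.
2. We describe the set of types by fixed points of these maps.
3. We use the maps as the states of a monitor.

**Step 1.** Expand all abbreviations in $\varphi^1,\dots,\varphi^4$ and list their distinct subformulas as $\theta_1,\dots,\theta_d$, each after its proper subformulas. Every row of the table adds a bounded number of formulas to those for the operands. Hence $d=O(|\varphi|)$, and the list can be computed in polynomial time if operands are stored as indices.

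The *type* of $\sigma\in\Sigma^\omega$ is the vector $\tau(\sigma)\in\{0,1\}^d$ whose $k$-th bit is the truth value of $\theta_k$ on $\sigma$. Let $T=\{\tau(\sigma)\mid\sigma\in\Sigma^\omega\}$.

For $a\in\Sigma$, we define $f_a\colon\{0,1\}^d\to\{0,1\}^d$ by computing the bits of $t=f_a(s)$ from left to right:

$$t[k]=\begin{cases}
1 \text{ if } p\in a, \text{ and } 0 \text{ otherwise} & \text{for }\theta_k=p,\\
\neg t[i] & \text{for }\theta_k=\neg\theta_i,\\
t[i]\vee t[j] & \text{for }\theta_k=\theta_i\vee\theta_j,\\
s[i] & \text{for }\theta_k=\mathsf X\theta_i,\\
t[j]\vee(t[i]\wedge s[k]) & \text{for }\theta_k=\theta_i\,\mathsf U\,\theta_j.
\end{cases}$$

As $i,j<k$ in every rule, these maps have the following property.

> $(\ast)$ The first $k$ bits of $f_a(s)$ are determined by $a$ and the first $k$ bits of $s$. Unless $\theta_k$ is an until, $a$ and the first $k-1$ bits of $s$ suffice.

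We extend the definition to finite words by $f_\varepsilon=\mathrm{id}$ and $f_{ua}=f_u\circ f_a$.

**Lemma 1.** *We have $f_u(\tau(\sigma))=\tau(u\sigma)$ for all $u\in\Sigma^*$ and $\sigma\in\Sigma^\omega$.*

*Proof.* For a single letter, the $k$-th bits agree by induction on $k$. The first four rules restate the semantics, and the last is the equivalence of $\alpha\,\mathsf U\,\beta$ and $\beta\vee(\alpha\wedge\mathsf X(\alpha\,\mathsf U\,\beta))$. The claim for words follows by composition. ∎

**Step 2.** Order $\{0,1\}^d$ lexicographically: $s<t$ if $s[k]=0$ and $t[k]=1$ at the first index $k$ where they differ. For nonempty $v$, the map $f_v$ fixes $\tau(v^\omega)$ by Lemma 1. It therefore has a least fixed point, which we denote by $\mu(f_v)$.

The next lemma is the core of the proof. Intuitively, a fixed point that is correct on the operands of an until may claim the until without a witness, but it cannot deny an until that has a witness inside $v$. So its first error makes it larger than the true type.

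**Lemma 2.** *For every $\sigma\in\Sigma^\omega$ there is an $N\ge1$ with the following property. If $\sigma=v\sigma'$ with $|v|\ge N$ and $\tau(\sigma')=\tau(\sigma)$, then $\mu(f_v)=\tau(\sigma)$.*

*Proof.* Pick a witness for each until in the list that $\sigma$ satisfies, and let $N\ge1$ exceed all of them. Let $v$ be as in the statement, $\ell=|v|$, and $t=\tau(\sigma)$. By Lemma 1, $t$ is a fixed point of $f_v$. Suppose that $s<t$ is another one, and let $k$ be the first index where they differ. Then $s[k]=0$ and $t[k]=1$.

Apply the letters of $v$ to both vectors, from right to left. That is, put $s_\ell=s$, $t_\ell=t$, and

$$s_n=f_{\sigma(n)}(s_{n+1}),\qquad t_n=f_{\sigma(n)}(t_{n+1})\qquad(0\le n<\ell).$$

Then $s_0=s$ and $t_0=t$, since both are fixed points. For every $n\le\ell$, Lemma 1 gives $t_n=\tau(\sigma[n,\infty))$, and $(\ast)$ shows that $s_n$ and $t_n$ agree on the first $k-1$ bits.

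If $\theta_k$ is not an until, then $(\ast)$ applied to $s_1$ and $t_1$ gives $s_0[k]=t_0[k]$, a contradiction.

So let $\theta_k=\theta_i\,\mathsf U\,\theta_j$. As $t[k]=1$, we have picked a witness $n<\ell$ for it. Thus $t_n[j]=1$, and $t_{n'}[i]=1$ for all $n'<n$. Since $i,j<k$, the same holds for $s_n$ and the $s_{n'}$. The rule for until now yields $s_n[k]=1$, then $s_{n-1}[k]=1$, and so on down to $s_0[k]=1$. This contradicts $s[k]=0$. ∎

**Lemma 3.** *We have $T=\{f_u(\mu(f_v))\mid u\in\Sigma^*,\ v\in\Sigma^+\}$.*

*Proof.* *From left to right.* Let $\sigma\in\Sigma^\omega$. Some vector $t$ equals $\tau(\sigma[n,\infty))$ for infinitely many $n$. Write $\sigma=u\rho$ with $\tau(\rho)=t$. The type $t$ recurs arbitrarily late in $\rho$, so Lemma 2 applied to $\rho$ gives a nonempty $v$ with $\mu(f_v)=t$. By Lemma 1, $\tau(\sigma)=f_u(\mu(f_v))$.

*From right to left.* Let $v$ be nonempty. By Lemma 2 applied to $v^\omega=v^rv^\omega$, the type $\tau(v^\omega)$ is the least fixed point of $f_{v^r}$ for large $r$. It is fixed by $f_v$, and every fixed point of $f_v$ is one of $f_{v^r}$. Hence $\mu(f_v)=\tau(v^\omega)$, and Lemma 1 gives $f_u(\mu(f_v))=\tau(uv^\omega)\in T$. ∎

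**Example 1.** Let $P=\{p\}$ and $\varphi=\dot{\mathsf G}p$. The untils in the list are $\mathsf Fp$, $\mathsf F\neg\mathsf Fp$, $\mathsf F\neg p$, and $\mathsf F\neg\mathsf F\neg p$, say in this order. We display only their bits $x,y,x',y'$, since the maps read no others. The truth value of $\varphi$ is $(\neg x',y',\neg y,x)$, and

$$f_\emptyset(x,y,x',y')=(x,\ \neg x\vee y,\ 1,\ y'),\qquad f_{\{p\}}(x,y,x',y')=(1,\ y,\ x',\ \neg x'\vee y').$$

The least fixed points are $0110$ for $v\in\emptyset^+$, $1001$ for $v\in\{p\}^+$, and $1010$ if $v$ contains both letters. Applying the maps adds $1110$ and $1011$. These five vectors give $\varphi$ the truth values $0000$, $1111$, $0011$, $0001$, and $0111$, respectively. The choice of order matters: in the componentwise order, $f_\emptyset$ has the two minimal fixed points $0110$ and $1010$.

**Step 3.** For $i\in\{1,\dots,4\}$, let $k_i$ be the index of $\varphi^i$ in the list.

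**Definition 1.** The Moore machine $\mathcal M_\varphi$ has the states $Q=\{f_u\mid u\in\Sigma^*\}$, the initial state $\mathrm{id}$, the transitions $\delta(f,a)=f\circ f_a$, and the outputs

$$\lambda(f)[i]=\begin{cases} b & \text{if } b\in\{0,1\} \text{ and } f(t)[k_i]=b \text{ for all } t\in T,\\ ? & \text{if there is no such } b.\end{cases}$$

In Example 1, the images of the types under $f_{\{p\}}$ give every truth value except $0000$. The output on the prefix $\{p\}$ is therefore $???1$.

**Theorem 1** (Mascle et al. [7]). *Given an rLTL formula $\varphi$, an rLTL monitor for $\varphi$ with $2^{2^{O(|\varphi|)}}$ states can be constructed in time $2^{2^{O(|\varphi|)}}$.*

*Proof.* On input $u$, the machine $\mathcal M_\varphi$ reaches the state $f_u$. By Lemma 1, every $\sigma\in\Sigma^\omega$ satisfies

$$f_u(\tau(\sigma))[k_i]=\tau(u\sigma)[k_i]=V_r(u\sigma,\varphi)[i].$$

Hence $\lambda(f_u)=V_r^m(u,\varphi)$, so $\mathcal M_\varphi$ is a monitor for $\varphi$. Its states are maps from $\{0,1\}^d$ to itself, so there are at most $K=2^{d2^d}=2^{2^{O(|\varphi|)}}$ of them.

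To construct the machine, store each map as a table. Obtain $Q$ and $\delta$ by closing $\{\mathrm{id}\}$ under the operations $f\mapsto f\circ f_a$. By Lemma 3,

$$T=\{\,g(\mu(h\circ f_a))\mid g,h\in Q,\ a\in\Sigma\,\},$$

where $\mu$ is found by scanning a table for its first fixed point. Finally, read off $\lambda$ from Definition 1. All of this takes time polynomial in $K$ and $|\Sigma|$. ∎

The bounds also hold if $P$ is part of the input, since letters can be restricted to the at most $|\varphi|$ propositions that occur in $\varphi$. Minimizing $\mathcal M_\varphi$ gives the same machine as in [7], because the minimal Moore machine for a function is unique.

## 5 Conclusion

We have constructed doubly-exponential rLTL monitors from the one-step expansion of until, the pigeonhole principle, and a comparison of two fixed points at their first differing bit. The proof needs no acceptance condition, emptiness test, determinization, or product. The robust semantics enters only through the list $\theta_1,\dots,\theta_d$, so the same argument yields the LTL monitors of Bauer et al.

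Our aim was a short proof, and we make no claim about practical performance. In particular, we spend doubly-exponential time on the set $T$, which a search for accepting cycles finds in exponential time. This does not affect the bounds of Theorem 1.
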